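\documentclass[leqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{The wall-crossings for twisted cubics via free resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

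\begin{abstract}
We give a short proof of Xia's description of the Bridgeland moduli spaces that lead to the Hilbert scheme of twisted cubics. The singularities are read off from the equation $d^{2}=0$ for one free resolution, and each of the two blow-ups is identified by writing down a family of ideals.
\end{abstract}

\maketitle

\section{Introduction}
This paper gives a short proof of a theorem of Xia \cite{Xia18}, which builds the Hilbert scheme of twisted cubics by crossing three walls in the space $\mathrm{Stab}(\PP^{3})$ of Bridgeland stability conditions \cite{Bri07}. The theorem contains the classical descriptions of this Hilbert scheme by Piene and Schlessinger \cite{PS85} and by Ellingsrud, Piene and Str{\o}mme \cite{EPS87}.

\medskip
\noindent\textbf{Main Theorem.} (Xia; see Proposition \ref{path} and Theorems \ref{first}, \ref{second} and \ref{third}) \textit{Let $v=(1,0,-3,5)$ be the Chern character of the ideal sheaf of a twisted cubic. Some path $\gamma$ in $\mathrm{Stab}(\PP^{3})$ meets exactly three walls for $v$, and the moduli spaces of semistable objects in its four chambers are, in order:}

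\textit{$(1)$ empty;}

\textit{$(2)$ a $12$-dimensional smooth projective integral variety $\bM_{1}$;}

\textit{$(3)$ a reduced projective scheme $\bM_{2}=\bB\cup\bP$ with two irreducible components. Here $\bB$ is the blow-up of $\bM_{1}$ in a smooth subvariety of dimension $5$, the component $\bP$ is a $\PP^{9}$-bundle over $\PP^{3}\times(\PP^{3})^{*}$, and $\bB$ meets $\bP$ transversally in its exceptional divisor;}

\textit{$(4)$ the Hilbert scheme $\bM_{3}=\mathrm{Hilb}^{3m+1}(\PP^{3})$. It is the blow-up of $\bM_{2}$ in a smooth $5$-dimensional subvariety of $\bP\setminus\bB$.}
\medskip

As in \cite{PS85,Xia18}, transversality means that the scheme $\bB\cap\bP$ is smooth, so that along it $\bM_{2}$ is formally a union of two linear spaces.

The path is due to Schmidt \cite{Sch20}, who found the stable objects in each chamber and took the scheme structure from \cite{PS85}. There it comes from a comparison theorem, a degeneration to special ideals and the computation of a versal deformation. Xia also starts from Schmidt's path, and replaces \cite{PS85} by universal extensions, elementary modifications of universal families, diagrams of $\Ext$ groups and a computation of the quadratic part of the Kuranishi map. Later work on related examples uses computer algebra \cite{GLS18} or Artin's contraction criterion \cite{AG23}.

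Our proof rests on one observation. Every sheaf in $\bP$ has a resolution
\[
0\longrightarrow\cO(-4)\xrightarrow{(t,l_{1},l_{2},l_{3})}\cO(-4)\oplus\cO(-3)^{3}\longrightarrow\cO(-3)\oplus\cO(-2)^{3}
\]
in which the linear forms $l_{k}$ are independent, and the scheme of all such complexes is smooth over the moduli space. If the $l_{k}$ themselves are used as coordinates on $\PP^{3}$, the equation $d^{2}=0$ can be solved by inspection. It reduces to
\[
tu_{0}=tu_{1}=tu_{2}=tu_{3}=0.
\]
This is Proposition \ref{local}. It applies at every point of $\bP$, and it gives at once the reducedness of $\bM_{2}$, the smoothness of both components and their transversality. After that, the maps from $\bB$ and $\bP$ to $\bM_{2}$ only have to be understood on points. We compute no differential of a map, no elementary modification and no Yoneda product.

In Section 2 we find the stable objects along $\gamma$. This is the part that \cite{Xia18} quotes from \cite{Sch20}. We include proofs, so that no result about twisted cubics is assumed. Sections 3, 4 and 5 treat the three wall-crossings.

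Several ingredients have a history. Deforming a resolution so that a repeated summand cancels is a standard device for space curves \cite{MDP90,Kle06}, and Freiermuth and Trautmann \cite{FT04} use it for one-dimensional sheaves with Hilbert polynomial $3m+1$. The local equations themselves are those of \cite{PS85}. Matrices of linear forms, and the cubic that arises from their minors in a degeneration, go back to \cite{PS85,EPS87}. Plane curves with an added point are described by a blow-up in \cite{CN12}.

\medskip
\noindent\textbf{Notations.} We work over $\CC$ and write
\begin{align*}
S=\textstyle\bigoplus S_{k}&\quad\text{for the homogeneous coordinate ring of $\PP^{3}$},\\
\fm_{p},\ \cI_{p}&\quad\text{for the homogeneous ideal and the ideal sheaf of a point $p$},\\
V=\{x=0\}&\quad\text{for a plane and its equation},\\
\cI_{p/V}&\quad\text{for the ideal sheaf in $\cO_{V}$ of a point $p\in V$}.
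\end{align*}
We use two forms of Zariski's main theorem. A proper bijective morphism from a reduced space to a smooth one is an isomorphism, and an injective morphism between smooth varieties of equal dimension is an open embedding. We also use that a family of subschemes of $\PP^{3}$ with constant Hilbert polynomial over an integral base is flat \cite[Theorem III.9.9]{Har77}. Morphisms that we define locally have reduced source and separated target, so they glue as soon as they agree on points.

\section{Bridgeland Stability Conditions and the Path}
In this section, we recall the general facts that we need and determine the stable objects along $\gamma$ as sets.

Let $\tau=(\alpha,\beta)\in\mathbb{R}_{>0}\times\mathbb{R}$ and $\ch^{\beta}=e^{-\beta h}\ch$, where $h$ is the hyperplane class. Fix $s>0$ and put
\[
\nu_{\tau}=\frac{\ch_{2}^{\beta}-\frac{\alpha^{2}}{2}\ch_{0}}{\ch_{1}^{\beta}},\qquad
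Z_{\tau}=-\ch_{3}^{\beta}+\left(s+\tfrac16\right)\alpha^{2}\ch_{1}^{\beta}+i\left(\ch_{2}^{\beta}-\tfrac{\alpha^{2}}{2}\ch_{0}\right).
\]
The slope $\nu_{\tau}$ defines tilt stability on the heart $\Coh^{\beta}$, which is the tilt of $\Coh(\PP^{3})$ at slope $\beta$. Tilting again at $\nu_{\tau}=0$ gives a heart $\mathscr{A}^{\tau}$. The pairs $\sigma_{\tau}=(\mathscr{A}^{\tau},Z_{\tau})$ form a continuous family of stability conditions with the support property \cite{BMT14,Mac14}, \cite[Section 8]{BMS16}.

If all $\sigma_{\tau}$-semistable objects of class $v$ in $\mathscr{A}^{\tau}$ are stable, they form a proper algebraic space, which is open in the space of all simple complexes \cite{PT19}. In particular, the objects common to two such moduli spaces form an open subspace of both. The moduli space of ideal sheaves of class $v$ is the Hilbert scheme \cite[Lemma B.5.6]{KPS18}.

In the region $\beta<0$ we use the coordinates $\beta$ and
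\[
\varepsilon=\operatorname{Im}Z_{\tau}(v)=\tfrac12(\beta^{2}-\alpha^{2}-6).
\]
Let $\Gamma$ be the curve $\varepsilon=0$. It contains $\tau_{1}=(\frac12,-\frac52)$ and $\tau_{2}=(\frac52,-\frac72)$. The following properties of tilt stability are standard, see \cite[Section 7]{BMT14} and \cite[Section 3.1]{Sch20}.

\smallskip
(T1) Semistable objects satisfy $(\ch_{1}^{\beta})^{2}\geqslant2\ch_{0}\ch_{2}^{\beta}$. The objects $\cO(k)$ for $k>\beta$ and $\cO(k)[1]$ for $k<\beta$ are stable.

(T2) The walls for $v$ with $\beta<0$ are a locally finite family of nested semicircles, centered on the $\beta$-axis and with tops on $\Gamma$. A strictly semistable object of class $v$ is an extension of two semistable objects of equal slope. These stay semistable of equal slope along the whole wall, and their stability does not change along it.

(T3) For $\beta\in\mathbb{Z}$, an object with $\ch_{0}\in\{0,1\}$ and $\ch_{1}^{\beta}=1$ is semistable if and only if it is a pure sheaf, and then it is stable. For $\beta<0$ and $\alpha\gg0$, the semistable objects of class $v$ are the ideal sheaves.

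\begin{theorem}[{Schmidt \cite[Theorems 5.1 and 5.3]{Sch20}}]\label{tilt}
Let $\tau\in\Gamma$, and let $E$ be $\nu_{\tau}$-semistable of class $v$.

$(1)$ If $\tau=\tau_{1}$, then $E$ is a complex $\cO(-3)^{2}\to\cO(-2)^{3}$ in degrees $-1$ and $0$.

$(2)$ If $\beta<-\frac52$ and $E$ is not stable, then $\tau=\tau_{2}$. Moreover $E$ is an extension, in one order or the other, of $\cI_{p}(-1)$ and $\cO_{V}(-3)$, or of $\cO(-1)$ and $\cI_{p/V}(-3)$. These four sheaves are $\nu_{\tau_{2}}$-stable of slope $0$.

In particular, for $\beta<-\frac72$ the semistable objects of class $v$ are the ideal sheaves.
\end{theorem}
\begin{proof}
(1) For $k=0,1$ we have $\nu(\cO(-k))>0=\nu(E)>\nu(\cO(-k-4)[1])$. By (T1) and Serre duality, $H^{0}(E(k))=H^{2}(E(k))=0$. Cohomology can only occur in degrees $-1,\dots,3$, and $\chi(E(k))=0$, so all of it vanishes. Hence $E$ lies in the triangulated category generated by $\cO(-3)$ and $\cO(-2)$. This is the derived category of Kronecker modules, and its standard heart consists of the complexes $\cO(-3)^{m}\to\cO(-2)^{n}$ \cite{Bon89}. That heart is contained in $\Coh^{\beta}$, so it contains $E$. The class $v$ forces $(m,n)=(2,3)$.

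(2) A semicircle whose top lies on $\Gamma$ with $\beta<-\frac52$ crosses the line $\beta=-2$. There $\ch^{-2}(E)=(1,2,-1,\frac13)$, so both factors in (T2) have $\ch_{1}^{-2}=1$. One of them has $\ch^{-2}_{\leqslant2}=(r,1,d)$ with $r\geqslant1$ and $d\in\frac12+\mathbb{Z}$. Equality of slopes reads $(2r-1)\alpha^{2}=4d+2$, so $d\geqslant\frac12$. Now (T1) gives $r=1$, $d=\frac12$ and $\alpha=2$, which is a point of the semicircle with top $\tau_{2}$. By (T3) the factors are subsheaves of finite colength in $\cO(-1)$ and $\cO_{V}(-3)$, and all such subsheaves are stable. Comparing $\ch_{3}$ shows that the colengths add up to $1$.
\end{proof}

Let $\tau\in\Gamma$ with $\beta\leqslant-\frac52$. Then $Z_{\tau}(v)=-(2\beta+5)-s\alpha^{2}\beta$ is real and positive. Let $\cC_{\tau}$ be the abelian category of $\sigma_{\tau}$-semistable objects of phase $0$. At a nearby point $\tau'$ we put
\[
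\theta(F)=\operatorname{Im}\bigl(Z_{\tau'}(F)/Z_{\tau'}(v)\bigr).
\]
Part (1) of the next lemma is the usual local description of stability \cite[Section 9]{Bri08}, and part (2) is found in \cite[Section 6]{Sch20}.

\begin{lemma}\label{compare}
There is a neighborhood $U_{\tau}$ of $\tau$ such that the following hold for all $\tau'\in U_{\tau}$ with $\varepsilon>0$ and all $E$ of class $v$.

$(1)$ $E$ is a $\sigma_{\tau'}$-(semi)stable object of $\mathscr{A}^{\tau'}$ if and only if $E\in\cC_{\tau}$ and $\theta(F)<(\leqslant)\,0$ for all nonzero proper subobjects $F$ of $E$ in $\cC_{\tau}$.

$(2)$ If $E$ is $\sigma_{\tau'}$-semistable, it is $\nu_{\tau}$-semistable. If $E$ is $\nu_{\tau}$-stable, it is $\sigma_{\tau'}$-stable.

Moreover, $\cO(-2)$ and $\cO(-3)[1]$ are simple objects of $\cC_{\tau_{1}}$, and $\cO(-1)$, $\cO_{V}(-3)$ and $\cO_{p}[-1]$ are simple objects of $\cC_{\tau_{2}}$.
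\end{lemma}
\begin{proof}
By the support property, only finitely many classes of $\sigma_{\tau}$-semistable objects have $|Z_{\tau}|\leqslant2Z_{\tau}(v)$. So for small $\eta>0$, every object with $\sigma_{\tau}$-phases in $(-\eta,\eta)$ and $\operatorname{Re}Z_{\tau}\leqslant Z_{\tau}(v)$ lies in $\cC_{\tau}$. Choose $U_{\tau}$ so that phases, including that of $v$, move by less than $\eta/2$. If $E$ is $\sigma_{\tau'}$-semistable or lies in $\cC_{\tau}$, then all its $\sigma_{\tau'}$-stable factors lie in $\cC_{\tau}$. This gives (1).

By the construction of $\mathscr{A}^{\tau}$, the objects of $\cC_{\tau}$ are the extensions $0\to F'\to F\to T[-1]\to0$, where $F'$ is zero or $\nu_{\tau}$-semistable of slope $0$, and $T$ is a sheaf of finite length. If $T\neq0$, then
\[
\theta(T[-1])=\operatorname{length}(T)\cdot\operatorname{Im}\bigl(1/Z_{\tau'}(v)\bigr)<0.
\]
So a $\sigma_{\tau'}$-semistable $E$ has no such quotient, and is $\nu_{\tau}$-semistable.

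Now let $G$ be $\nu_{\tau}$-stable of slope $0$, and let $F$ be a proper subobject in $\cC_{\tau}$. Taking cohomology in $\Coh^{\beta}$ gives an exact sequence $0\to F'\to G\to G/F\to T\to0$. If $F'$ were nonzero, both $F'$ and $G/F'$ would have slope $0$. Hence $F=T[-1]$, which completes (2). It also shows that $G$ is simple if $\Ext^{1}(\cO_{p},G)=0$ for all $p$. This holds for $\cO(-1)$, $\cO(-2)$, $\cO(-3)[1]$ and $\cO_{V}(-3)$. Finally $\cO_{p}[-1]$ is simple because skyscraper sheaves are $\sigma_{\tau}$-stable \cite[Section 8]{BMS16}.
\end{proof}

We call a $3\times2$ matrix of linear forms \textit{stable} if row and column operations cannot produce a zero row, or a column with two zero entries.

\begin{propo}\label{path}
There is a path $\gamma$ that meets exactly three walls for $v$. Off the walls all semistable objects of class $v$ are stable. There are none in the first chamber, and in the other chambers they form the following sets.

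$(1)$ $\bM_{1}$ consists of the complexes $\cO(-3)^{2}\to\cO(-2)^{3}$ given by stable matrices. Each of them is an ideal sheaf or has a nonzero map to $\cO(-1)$.

$(2)$ $\bM_{2}$ is the disjoint union of $\bM_{1}\cap\bM_{3}$ and the set of nonsplit extensions
\begin{equation}\label{ext}
0\longrightarrow\cI_{p}(-1)\longrightarrow F\longrightarrow\cO_{V}(-3)\longrightarrow0.
\end{equation}

$(3)$ $\bM_{3}$ consists of the ideal sheaves. Those outside $\bM_{2}$ are the ones that fit into a sequence $0\to\cO(-1)\to\cI\to\cI_{p/V}(-3)\to0$.
\end{propo}
\begin{proof}
Write $A=\cO(-1)$ and $B=\cO_{V}(-3)$. On $\Gamma$ the values of $\theta$ at $\cO(-2)$, $A$ and $B$ are $2\beta+5$, $\beta+\frac72$ and $-\beta-\frac72$, each divided by $Z(v)>0$. So we can take $U_{\tau_{1}}$ and $U_{\tau_{2}}$ to be small rectangles in $(\beta,\varepsilon)$, with $\theta(\cO(-2))$ strictly monotone in $\beta$ on the first, and $\theta(A)$ and $\theta(B)$ on the second.

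Let $\gamma$ be the segment on which $\varepsilon$ is a small positive constant and $\beta$ decreases from slightly above $-\frac52$ to $-4$. By compactness we may assume that $\gamma$ is covered by the $U_{\tau}$, and that each of the three functions changes sign along $\gamma$ in its rectangle. By Theorem \ref{tilt} and Lemma \ref{compare} (2), $\gamma$ meets no wall in $U_{\tau}$ for $\tau\neq\tau_{1},\tau_{2}$, and it ends in the chamber of ideal sheaves.

In $U_{\tau_{1}}$ only the Kronecker modules $\cO(-3)^{2}\to\cO(-2)^{3}$ can be semistable. Since $\cO(-2)$ and $\cO(-3)[1]$ are simple, their subobjects in $\cC_{\tau_{1}}$ are the submodules $\cO(-3)^{m}\to\cO(-2)^{n}$. These have $\theta=(n-\frac32m)\,\theta(\cO(-2))$. While $\theta(\cO(-2))>0$, nothing is semistable. Afterwards the condition is that there be no submodule of type $(2,2)$ or $(1,1)$, that is, that the matrix be stable.

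In $U_{\tau_{2}}$ we have $\theta(A)+\theta(B)=-\theta(\cO_{p}[-1])>0$. So the signs of $(\theta(A),\theta(B))$ along $\gamma$ are
\[
(+,-),\qquad(+,+),\qquad(-,+).
\]
These are the chambers of $\bM_{1}$, $\bM_{2}$ and $\bM_{3}$. The $\nu_{\tau_{2}}$-stable objects belong to all three. By Theorem \ref{tilt} (2), any other semistable object $E$ has length three in $\cC_{\tau_{2}}$, with factors $A$, $B$ and $\cO_{p}[-1]$. In each chamber, an object with these factors is stable if its simple subobjects have $\theta<0$ and its simple quotients have $\theta>0$, and it is unstable otherwise.

In the chamber $(+,-)$, a stable $E$ of this kind has $A$ as a quotient. No ideal sheaf of class $v$ has a nonzero map to $A$. This proves (1), and shows that $\bM_{1}\cap\bM_{3}$ is the set of $\nu_{\tau_{2}}$-stable objects.

In the chamber $(+,+)$, $E$ is stable exactly when neither $A$ nor $B$ is a subobject. Nonsplit extensions \eqref{ext} have this property. Conversely, a stable $E$ contains $\cO_{p}[-1]$, and the quotient contains $A$ because $\Ext^{1}(A,B)=H^{1}(\cO_{V}(-2))=0$. The preimage of $A$ is the nonsplit extension of $A$ by $\cO_{p}[-1]$, which is $\cI_{p}(-1)$. This proves (2).

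An ideal sheaf outside $\bM_{2}$ is one of the extensions of Theorem \ref{tilt} (2). It is torsion free and not of the form \eqref{ext}, so it has the form in (3). Conversely, no object of $\bM_{2}$ contains $A$.
\end{proof}

From now on $\bM_{i}$ denotes the corresponding moduli space. Thus $\bM_{3}$ is the Hilbert scheme.

\section{The First Wall-crossing}
In this section, we prove part (2) of the Main Theorem and find coordinates along the center of the first blow-up.

\begin{theorem}\label{first}
$\bM_{1}$ is a smooth projective integral variety of dimension $12$, and $H=\bM_{1}\setminus\bM_{3}$ is a smooth closed subvariety of dimension $5$.
\end{theorem}

\begin{lemma}\label{flag}
Every point of $H$ is given by a matrix with rows $(x,0)$, $(0,x)$, $(y,z)$, where $x,y,z$ are independent. The point is determined by $p=\{x=y=z=0\}$ and $V=\{x=0\}$. In particular, all objects of $\bM_{1}$ are sheaves.
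\end{lemma}
\begin{proof}
Let $\phi$ be the matrix of a point of $H$. A nonzero map to $\cO(-1)$ is a nonzero row $l$ of linear forms with $l\phi=0$. Let $W$ be the span of its entries. If $\dim W=1$, we may assume $l=(l_{1},0,0)$, and the first row of $\phi$ vanishes. If $\dim W=2$, we may assume $l=(l_{1},l_{2},0)$. Then both columns begin with a multiple of $(l_{2},-l_{1})$, so a combination of them has two zero entries. Both cases contradict stability.

Hence $\dim W=3$, and the columns span a plane in the space $\bigwedge^{2}W$ of linear relations among the entries of $l$. Such a plane is $x\wedge W$ for some $x\in W$, and $\phi$ is determined up to equivalence by $W$ and $\CC x$. Taking $l=(y,z,-x)$ gives the stated matrix, which is injective as a map of sheaves.
\end{proof}

The next lemma is the familiar fact that a resolution follows a deformation. It will be used again in Section 4.

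\begin{lemma}\label{lift}
Let $F\in\bM_{i}$ have a resolution $0\to L_{2}\to L_{1}\to L_{0}\to F\to0$ by direct sums of copies of $\cO(-2)$, $\cO(-3)$ and $\cO(-4)$. Let $X$ be the affine scheme of all pairs $(d_{2}\colon L_{2}\to L_{1},\ d_{1}\colon L_{1}\to L_{0})$ with $d_{1}d_{2}=0$. Then $\coker d_{1}$ defines a smooth morphism to $\bM_{i}$ from a neighborhood of the given resolution in $X$.
\end{lemma}
\begin{proof}
By the local criterion for flatness, the universal complex resolves a flat family near the given point. Since stability is open, we get a morphism. Put $F_{0}=F$, $F_{1}=\ker(L_{0}\to F)$ and $F_{2}=L_{2}$. All groups $\Ext^{>0}(L_{j},L_{k})$ vanish, so $\Ext^{1}(L_{j},F_{j})=0$.

We check the infinitesimal criterion for smoothness. Let $R'\to R$ be a small extension of local Artin algebras, let $F'$ be a flat deformation of $F$ over $R'$, and suppose that the resolution has been lifted to $F'\otimes R$. The obstruction to lifting $L_{0}\otimes R\to F'\otimes R$ to $R'$ lies in $\Ext^{1}(L_{0},F_{0})=0$. A lift is surjective by Nakayama's lemma, and its kernel is a flat deformation of $F_{1}$ that restricts to the kernel over $R$. Repeating this step twice lifts the whole resolution.
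\end{proof}

\begin{proof}[Proof of Theorem \ref{first}]
By King \cite{Kin94}, stable matrices up to row and column operations have a fine moduli space $K$, which is smooth, projective and irreducible of dimension $24-12=12$. Its universal family gives a bijective morphism $K\to\bM_{1}$. Lemma \ref{lift} with $L_{2}=0$ shows that $\bM_{1}$ is smooth, because $X$ is then an affine space. Hence $K\cong\bM_{1}$.

To study $H$, fix a basis $x_{0},x_{1},x_{2},w$ of $S_{1}$ and consider the matrices
\begin{equation}\label{chart}
\phi=\begin{pmatrix}x&-a\\ b&x-ew\\ y&z\end{pmatrix},\qquad
\begin{aligned}
&x\in x_{0}+\langle x_{1},x_{2},w\rangle,\quad y\in x_{1}+\CC w,\quad z\in x_{2}+\CC w,\\
&a,b\in\langle y,z,w\rangle,\quad e\in\CC.
\end{aligned}
\end{equation}
They form an affine space $\Aff^{5}\times\Aff^{7}$, with $(x,y,z)\in\Aff^{5}$ and $(a,b,e)\in\Aff^{7}$. The coefficient of $x_{0}$ and the last row show that they are stable.

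No two of them are equivalent. Indeed, suppose $g\phi=\phi'g'$ with $g\in\mathrm{GL}_{3}$ and $g'\in\mathrm{GL}_{2}$. The coefficient of $x_{0}$ gives $g=\left(\begin{smallmatrix}g'&\kappa\\0&1\end{smallmatrix}\right)$ after scaling. The last row then gives $g'=1$. The difference of the diagonal entries gives $\kappa_{1}y-\kappa_{2}z\in\CC w$, so $\kappa=0$. Thus \eqref{chart} is an open subset of $\bM_{1}$. By Lemma \ref{flag}, these open subsets cover $H$ as the basis varies.

The minors of $\phi$ are
\[
q_{1}=xz+ay,\qquad q_{2}=bz-xy+ewy,\qquad q_{3}=x^{2}-exw+ab,
\]
and their ideal contains the cubic
\begin{equation}\label{cubic}
f=yq_{1}+zq_{2}=ay^{2}+bz^{2}+e\,yzw.
\end{equation}
The map $(a,b,e)\mapsto f$ identifies $\Aff^{7}$ with the space of cubics in $y,z,w$ that are singular at $y=z=0$. If $f\neq0$, then $f$ and $q_{3}$ are coprime, because $q_{3}$ is monic in $x$ and $f$ does not involve $x$. So the minors vanish in codimension two, and $\coker\phi$ is their ideal sheaf by the Hilbert--Burch theorem. If $f=0$, then $\phi$ drops rank on a plane, so $\coker\phi$ has torsion. Therefore $H$ meets the chart in $\Aff^{5}\times\{0\}$.
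\end{proof}

\section{The Second Wall-crossing}
In this section, we prove part (3) of the Main Theorem. Let $\bB$ be the blow-up of $\bM_{1}$ along $H$. Let $\bP$ be the projective bundle over $\PP^{3}\times(\PP^{3})^{*}$ whose fiber over $(p,V)$ is the space of lines in $(\fm_{p})_{3}/x(\fm_{p})_{2}$. This vector space has dimension $19-9=10$, so $\bP$ is a $\PP^{9}$-bundle of dimension $15$.

\begin{theorem}\label{second}
$\bM_{2}$ is a reduced projective scheme. Its irreducible components are isomorphic to $\bB$ and $\bP$, and their scheme-theoretic intersection is the exceptional divisor of $\bB$.
\end{theorem}

\noindent\textbf{The two components.} We first map $\bP$ and $\bB$ to $\bM_{2}$. For a point $(p,x,f)$ of $\bP$, put
\[
F(p,x,f)=\coker\left(\cO(-4)\xrightarrow{(f,-x)}\cI_{p}(-1)\oplus\cO(-3)\right).
\]
Let $H'\subset\bP$ be the locus where $x$ divides $f$.

\begin{propo}\label{P}
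The sheaves $F(p,x,f)$ define an injective morphism $\varphi\colon\bP\to\bM_{2}$ whose image is the set of nonsplit extensions \eqref{ext}. Outside $H'$, the sheaf $F(p,x,f)$ is the ideal sheaf of $x\fm_{p}+(f)$. On $H'$ it has torsion.
\end{propo}
\begin{proof}
Since $H^{1}(\cI_{p}(2))=0$, the resolution $\cO(-4)\xrightarrow{x}\cO(-3)$ of $\cO_{V}(-3)$ gives
\[
\Ext^{1}(\cO_{V}(-3),\cI_{p}(-1))=(\fm_{p})_{3}/x(\fm_{p})_{2},
\]
and $F(p,x,f)$ is the extension with class $f$. Locally on $\bP$ the formula defines an extension of two flat families, hence a morphism to $\bM_{2}$. The subsheaf $\cI_{p}(-1)$ of $F$ is the one generated by $H^{0}(F(2))$. So $F$ determines $p$, $V$ and the extension class up to a scalar.

If $x\nmid f$, the cokernel of $(f,-x)\colon\cO(-4)\to\cO(-1)\oplus\cO(-3)$ is the ideal sheaf of $(x,f)$, and $F$ is the subsheaf generated by $x\fm_{p}$ and $f$. If $x\mid f$, this cokernel is $\cO(-1)\oplus\cO_{V}(-3)$, and $F$ has colength one in it.
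\end{proof}

\begin{propo}\label{B}
The inclusion $\bM_{1}\setminus H\subset\bM_{2}$ extends to an injective morphism $\delta\colon\bB\to\bM_{2}\cap\bM_{3}$. As a set, $\delta^{-1}(\varphi(\bP))$ is the exceptional divisor.
\end{propo}
\begin{proof}
Over the chart \eqref{chart}, the blow-up is obtained by writing the cubic \eqref{cubic} as $f=rc$, where $r$ is a scalar and one coefficient of $c$ is normalized to $1$. Consider the family of ideals
\[
(q_{1},q_{2},q_{3},c).
\]
For $r\neq0$ this is the ideal of minors, whose sheaf is $\coker\phi$. For $r=0$ it is $x\fm_{p}+(c)$, whose sheaf is $F(p,x,c)$. The Hilbert polynomial is constant, so the family is flat and defines $\delta$. The sheaf $F(p,x,c)$ determines $(p,V)$, hence the point of $H$ by Lemma \ref{flag}. It also determines $c$ up to a scalar, because $c$ does not involve $x$. Finally, $\bM_{1}\setminus H$ is disjoint from $\varphi(\bP)$ by Proposition \ref{path} (2).
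\end{proof}

\noindent\textbf{Local equations.} We now come to the main step.

\begin{propo}\label{local}
Every point of $\varphi(\bP)$ is in the image of a smooth morphism to $\bM_{2}$ from an open subscheme of
\[
\{tu_{0}=tu_{1}=tu_{2}=tu_{3}=0\}\subset\Aff^{N},
\]
where $t,u_{0},\dots,u_{3}$ are five of the coordinates of $\Aff^{N}$.
\end{propo}
\begin{proof}
Let $F=F(p,x,f)$. The Koszul resolution of $\cI_{p}(-1)$ and a mapping cone give a resolution
\begin{equation}\label{res}
0\longrightarrow\cO(-4)\xrightarrow{\ d_{2}\ }\cO(-4)\oplus\cO(-3)^{3}\xrightarrow{\ d_{1}\ }\cO(-3)\oplus\cO(-2)^{3}\longrightarrow F\longrightarrow0,
\end{equation}
in which the entries of $d_{2}$ are $0$ and three generators of $\fm_{p}$. By Lemma \ref{lift}, it suffices to describe the scheme $X$ of complexes near this point.

Write a general $d_{2}$ as $(t,l_{1},l_{2},l_{3})^{T}$, with $t$ a scalar. Fix a linear form $w$ with $w(p)\neq0$, and restrict to the open set where $l_{1},l_{2},l_{3},w$ is a basis of $S_{1}$. There we can expand the entries of $d_{1}$ in monomials in $l_{1},l_{2},l_{3},w$, and use the coefficients as coordinates for $d_{1}$. If $(g_{j},m_{j1},m_{j2},m_{j3})$ are the rows of $d_{1}$, the equations of $X$ are
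\[
tg_{j}+m_{j1}l_{1}+m_{j2}l_{2}+m_{j3}l_{3}=0,\qquad j=0,1,2,3.
\]
We compare coefficients. The pure power of $w$ gives $tu_{j}=0$, where $u_{j}$ is its coefficient in $g_{j}$. Any other monomial $\mu$ is divisible by some $l_{k}$. Its equation contains the coefficient of $\mu/l_{k}$ in $m_{jk}$ as a summand, and this coordinate occurs in no other equation. So the equation of $\mu$ just eliminates one coordinate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Propositions \ref{path}, \ref{P} and \ref{B}, the space $\bM_{2}$ is the union of the closed irreducible subsets $\delta(\bB)$ and $\varphi(\bP)$. Neither contains the other, so they are its components. Outside $\varphi(\bP)$ it is open in $\bM_{1}$, hence smooth.

The scheme $\{tu_{j}=0\}$ is reduced, and its normalization is the disjoint union of the linear spaces $\{t=0\}$ and $\{u_{0}=\dots=u_{3}=0\}$. Normalization commutes with smooth base change. So by Proposition \ref{local}, $\bM_{2}$ is reduced and its normalization map is unramified. But this map is $\bB\sqcup\bP\to\bM_{2}$, since the latter is finite and generically bijective with smooth source. Thus $\delta$ and $\varphi$ are proper, injective and unramified, so they are closed embeddings. We identify $\bB$ and $\bP$ with their images.

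At a common point, $\bB$ and $\bP$ pull back to the two linear spaces. So the scheme $\bB\cap\bP$ is smooth, and by Proposition \ref{B} it is the exceptional divisor.

It remains to prove projectivity. By Propositions \ref{P} and \ref{B},
\begin{equation}\label{center}
\bM_{2}\setminus\bM_{3}=H'\subset\bP\setminus\bB.
\end{equation}
Every $F\in\bM_{2}$ is resolved by a stable matrix or by \eqref{res}. So $F(2)$ and $F(3)$ have no higher cohomology, and $F(3)$ is globally generated. Sending an ideal sheaf to its quadrics and cubics therefore defines an injective morphism
\[
\bM_{2}\cap\bM_{3}\longrightarrow\mathrm{Gr}(3,S_{2})\times\mathrm{Gr}(10,S_{3}).
\]
On $\bP\setminus H'$ it is $(p,x,f)\mapsto\bigl(x(\fm_{p})_{1},\ x(\fm_{p})_{2}+\CC f\bigr)$, and this formula defines an injective morphism on all of $\bP$. The open sets $\bM_{2}\cap\bM_{3}$ and $\bP\setminus\bB$ cover $\bM_{2}$, so we get a quasi-finite morphism from $\bM_{2}$ to a projective variety. It is finite because $\bM_{2}$ is proper. Hence $\bM_{2}$ is a projective scheme.
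\end{proof}

\section{The Third Wall-crossing}
In this section, we prove part (4) of the Main Theorem.

\begin{theorem}\label{third}
$H'$ is a smooth closed $5$-dimensional subvariety of $\bM_{2}$ contained in $\bP\setminus\bB$. The blow-up $\bB'$ of $\bM_{2}$ along $H'$ is isomorphic to the Hilbert scheme $\bM_{3}$.
\end{theorem}

By Proposition \ref{path} (3), the points of $\bM_{3}\setminus\bM_{2}$ are the subschemes $C$ of a plane $V$ whose ideal sheaf in $V$ is isomorphic to $\cI_{p/V}(-3)$. In other words, they are given by the ideals
\begin{equation}\label{planar}
(x)+c\,\fm_{p},\qquad p\in V,\quad 0\neq c\in S_{3}/xS_{2}.
\end{equation}
The subscheme determines $V$, $p$ and the plane cubic $D=\{x=c=0\}$.

\begin{lemma}\label{tangent}
At a subscheme $C$ of the form \eqref{planar}, the tangent space $\Hom(\cI_{C},\cO_{C})$ of $\bM_{3}$ has dimension at most $15$.
\end{lemma}
\begin{proof}
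Let $\cJ\cong\cI_{p/V}(-3)$ be the ideal sheaf of $C$ in $V$. On the plane $V$ we have an exact sequence
\[
0\to\Hom(\cJ,\cJ)=\CC\to\Hom(\cJ,\cO_{V})=\CC^{10}\to\Hom(\cJ,\cO_{C})\to\Ext^{1}_{V}(\cJ,\cJ)=\CC^{2},
\]
where the last group is computed by Serre duality and Riemann--Roch. So $\dim\Hom(\cJ,\cO_{C})\leqslant11$. Also $h^{0}(\cO_{C}(1))=h^{0}(\cO_{D}(1))+1=4$. Now apply $\Hom(-,\cO_{C})$ to $0\to\cO(-1)\to\cI_{C}\to\cJ\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
By \eqref{center}, $H'$ is closed and $\bM_{2}$ coincides with $\bP$ near it. Near a given point of $H'$, choose a basis $x_{0},x_{1},x_{2},w$ of $S_{1}$ so that we can normalize
\[
x=x_{0}+\ell\quad\text{with }\ell\in\langle x_{1},x_{2},w\rangle,\qquad p=(p_{0}:p_{1}:p_{2}:1).
\]
Each class in $S_{3}/x(\fm_{p})_{2}$ has a unique representative $\lambda xw^{2}+f_{0}$, where $\lambda\in\CC$ and $f_{0}$ is a cubic in $x_{1},x_{2},w$. The locus $H'$ is given by $f_{0}=0$. So near $H'$ we have $\lambda\neq0$, and we normalize $f=xw^{2}+f_{0}$. The condition $f(p)=0$ then reads $p_{0}=-\ell(p)-f_{0}(p)$, and the right side does not involve $p_{0}$. Hence $(\ell,p_{1},p_{2})\in\Aff^{5}$ and $f_{0}\in\Aff^{10}$ are coordinates on an open subset of $\bP$, in which $H'=\Aff^{5}\times\{0\}$. We also see that the points of $H'$ correspond to the pairs $(p,V)$ with $p\in V$.

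Over this chart, the blow-up is obtained by writing $f_{0}=rc$, where $r$ is a scalar and one coefficient of $c$ is normalized to $1$. Consider the family of ideals
\[
x\fm_{p}+c\,\fm_{p}+(xw^{2}+rc).
\]
For $r\neq0$ this is $x\fm_{p}+(f)$, because $c=(f-xw^{2})/r$. For $r=0$ it defines the subscheme \eqref{planar}, because $\fm_{p}$ and $w^{2}$ have no common zero. The Hilbert polynomial is constant, so the family is flat. Thus the inclusion $\bM_{2}\setminus H'\subset\bM_{3}$ extends to a morphism $\delta'\colon\bB'\to\bM_{3}$. It maps the exceptional divisor bijectively onto $\bM_{3}\setminus\bM_{2}$, and it is an isomorphism over $\bM_{2}\cap\bM_{3}$.

Since $\delta'$ is injective, $\bM_{3}$ has dimension at least $\dim\bP=15$ at each point of $\bM_{3}\setminus\bM_{2}$. By Lemma \ref{tangent} it is smooth there. As $\delta'$ is proper and bijective with reduced source, it is an isomorphism near these points as well.
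\end{proof}

\end{document}
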